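# Overtone fits at the common horizon in a binary black hole merger: exact convergence laws and a threshold for overfitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shear and multipole moments of a newly formed common horizon are well fitted by quasinormal overtones of the remnant. It has remained unclear whether this reflects the dynamics or only the flexibility of the model. We determine analytically how such fits behave as the number $N$ of overtones grows, without assuming that the signal is perturbative. For a Schwarzschild remnant of mass $M$, the residual matches, to every power of $1/N$, that of a Legendre fit of degree $2N+O(\ln N)$ in $e^{-t/8M}$. The fits converge from the instant of horizon formation, with a mismatch proportional to $N^{-4}$ whose coefficient and start-time dependence we obtain in closed form. Exponential convergence has a sharp threshold. On a window of length $T$, the mismatch can fall at a geometric rate better than $\tanh^4(T/32M)$ per overtone only if the signal continues to a convergent overtone series. We also determine where the fits extrapolate, and show that the linear relation between shear and multipoles fails at formation.

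## I. INTRODUCTION

The black hole left by a binary merger starts far from equilibrium and ends as a stationary solution. The late part of this process is governed by quasinormal modes (QNMs). How early that description applies matters for black hole spectroscopy, since the early signal is the loudest. Giesler *et al.* [1] found that overtones extend it to the peak of the waveform.

Mourier *et al.* [2] took the question to the horizon. In a simulated head-on collision they fitted the shear modes and mass multipoles of the common horizon with overtones. They found good agreement from about $0.3M$ after formation, leaving out the first instants, where the data have infinite slope. They identified two possible explanations and could not decide between them:

- **(a)** the linear QNMs already drive the early horizon;
- **(b)** the overtones are only a convenient basis of functions.

Later simulations extended the fits to quasicircular mergers [3] and found quadratic modes at the horizon [4]. Ribes Metidieri *et al.* [5] derived the horizon ringing in linear theory. Xie and Prasad [6] showed that the infinite slope follows a universal square-root law. Overfitting has been examined numerically many times [7–10]. Convergence regions are also known for the QNM sum of the linear Green function [11,12], but these concern amplitudes given by residues. To our knowledge, there has been no theory of the least-squares fit itself, applied to a fully nonlinear signal.

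We supply one here. For a Schwarzschild remnant, a signal $X$ and a fit window of length $T$, the main results are the following.

1. Overtones fit every signal as well as polynomials in $e^{-t/8M}$ do (Theorem 1).

2. No initial interval has to be discarded. If $X=X_*+b\sqrt{t-t_*}+\cdots$ at the formation time $t_*$, a fit started at $t_*$ has mismatch
$$
\mathcal M_N=\frac{|b|^2M^2(1-e^{-T/8M})^2}{16\|X\|^2N^4}+O(N^{-5}\ln N).
$$
Theorem 2 also covers later starts.

3. The exponential rate of convergence is characterized exactly (Theorem 3). Rates up to $\tanh^4(T/32M)$ per overtone measure only the analyticity of $X$. Any better rate forces $X$ to be an overtone series.

The approximation theory has a long history. Completeness of exponentials is the subject of the Müntz–Szász theorems [13,14], and von Golitschek [15] gave Jackson-type error bounds for real exponents on finite intervals. Theorem 3 extends the Bernstein–Walsh theorem for polynomials [16]. Its conclusion resembles the Clarkson–Erdős–Schwartz theorem for incomplete systems [13]. What we add is a two-sided comparison for complex exponents that preserves sharp constants, the threshold, and their consequences for horizons.

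Section II collects the physical input, and Sec. III develops the estimates. Section IV proves the convergence laws. Section V applies them to alternatives (a) and (b), and Sec. VI concludes. No simulations are used.

## II. BASIC NOTIONS

### A. Quasinormal spectrum

We write a mode as $e^{-\lambda t}$, where $\lambda=i\nu$ and $\nu$ is the complex frequency. At fixed angular indices, list the modes of the model as $\lambda_0,\lambda_1,\dots$. Our only spectral assumption is that there are positive constants $\gamma,d,\eta$ with

$$
|\lambda_j-\mu_j|\le d,\qquad \mu_j:=\gamma\left(j+\tfrac12\right),\qquad |\lambda_j-\lambda_k|\ge\eta\quad(j\ne k). \tag{1}
$$

For gravitational perturbations of Schwarzschild we use the known high-overtone law [17]. Up to a shift of the overtone label $n$, it reads

$$
4M\nu_n^\pm=\pm\frac{\ln 3}{2\pi}-i\left(n+\tfrac12\right)+o(1).
$$

Listing the distinct frequencies of both families in order of damping gives (1) with

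$$
\gamma=\frac1{8M}.
$$

A fit with $N$ overtones then contains $p=2N+O(1)$ exponentials. The results apply equally, with the appropriate $\gamma$, to an asymptotically equally spaced Kerr family such as that of Ref. [18].

### B. The common horizon and its observables

The common horizon is foliated by marginally outer trapped surfaces (MOTSs). Let $X(t)$ be a smooth functional of the outer MOTS, such as a shear mode $\sigma_l$ or a mass multipole $I_l$. We put the fit window at $0\le t\le T$ and the formation time at $t=-\delta\le0$.

Generically the horizon is tangent to the time slice at formation [19]. More precisely, the MOTS equation there reduces to one scalar equation for the amplitude of the zero mode of the stability operator. Suppose that its term linear in time and its term quadratic in the amplitude are both nonzero. Then the inner and outer horizons form one smooth family, along which $t$ has a nondegenerate minimum [6].

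Parametrizing this family so that $t+\delta$ is the square of the parameter gives

$$
X(t)=\Phi\big(\sqrt{t+\delta}\big),\qquad \Phi\in C^\infty,\qquad b:=\Phi'(0), \tag{2}
$$

provided the outer horizon continues smoothly through the window. No symmetry or smallness is involved. The vertical tangents reported in Ref. [2] correspond to $b\ne0$. Theorems 1, 3 and 4 do not use (2).

## III. OVERTONE MODELS AND THEIR POLYNOMIAL COUNTERPART

### A. The two models

Let $\|\cdot\|$ be the norm of $L^2(0,T)$, and let $E_p=\mathrm{span}\{e^{-\lambda_jt}:j<p\}$. The best fit

$$
h_p=\sum_{j<p}A_j^{(p)}e^{-\lambda_jt}
$$

is the orthogonal projection of $X$ on $E_p$. For real data and a spectrum closed under conjugation, it is the amplitude-and-phase fit of Ref. [2]. The residual and the mismatch are

$$
\mathcal E_p(X)=\|X-h_p\|,\qquad \mathcal M=1-\sqrt{1-\mathcal E_p^2/\|X\|^2}. \tag{3}
$$

The exponential rescaling used in Ref. [2] shifts all $\lambda_j$ by a constant. It preserves (1), so it is covered too.

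For comparison, take $\Pi_p=\mathrm{span}\{e^{-\mu_jt}:j<p\}$ and set

$$
y=e^{-\gamma t},\qquad q=e^{-\gamma T},\qquad x=\frac{2y-1-q}{1-q},\qquad \beta=\frac{1-q}{2\gamma}.
$$

The elements of $\Pi_p$ are $y^{1/2}$ times polynomials of degree below $p$. Since $|dt|=\beta\,dx/y$, the functions

$$
\varphi_k=\sqrt{\frac{2k+1}{2\beta}}\;y^{1/2}P_k(x)
$$

form an orthonormal basis, where $P_k$ is the Legendre polynomial. The residual of this model is therefore

$$
\mathcal L_p(X)^2=\sum_{k\ge p}|\langle\varphi_k,X\rangle|^2 .
$$

Throughout, $K_p$ denotes a bound of the form $Cp^C$. The constant $C$ may change from line to line. It may depend on the spectrum, on $T$ and on other fixed parameters, but not on $p$ or on the function being estimated.

### B. Complex times

The Green function $g\ge0$ of the interval $[q,1]$ is given by

$$
\cosh g(y)=\frac{|y-1|+|y-q|}{1-q}. \tag{4}
$$

It is harmonic off the interval, and its level curves are ellipses. On the strip $|\mathrm{Im}\,t|\le\pi/\gamma$, and for real $\tau$, define

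$$
G(t)=g(e^{-\gamma t}),\qquad H(\tau)=g(-e^{-\gamma\tau}),\qquad \alpha_c=g(0)=\ln\coth\frac{\gamma T}{4}.
$$

For real $y\notin[q,1]$ one has $|g'(y)|=[(y-1)(y-q)]^{-1/2}$. Together with (4), this gives three properties.

- **(G1)** $G(\tau+i\theta)$ increases with $|\theta|$, from $G(\tau)$ to $H(\tau)$.
- **(G2)** On the real axis, $G$ vanishes on the window and increases away from it. As $\tau\to+\infty$, $G$ increases to $\alpha_c$ and $H$ decreases to $\alpha_c$.
- **(G3)** $g(r)-\ln r$ strictly increases for $r\ge1$, and $g(-r)-\ln r$ decreases for $r>0$. Both tend to $\ln[4/(1-q)]$.

Let $D_a$ be the part of the open strip where $G<a$. For $a<\alpha_c$ it is bounded and corresponds to the interior of an ellipse in the $y$ plane. For $a>\alpha_c$ the ellipse contains $y=0$, which is $t=+\infty$. In that case $D_a$ corresponds to the ellipse slit along the negative axis. This change is the origin of the threshold.

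### C. An exact map between the models

Define

$$
\rho(z)=\prod_{j<p}\frac{z-\lambda_j}{z-\mu_j},\qquad
\kappa_\pm(t)=-\frac1{2\pi i}\oint_\Gamma\rho(z)^{\pm1}e^{-zt}\,dz,
$$

where $\Gamma$ is the counterclockwise curve at distance $2d$ from $[0,\gamma p]$. Put

$$
(V_\pm X)(t)=X(t)+\int_0^t\kappa_\pm(t-t')X(t')\,dt'. \tag{5}
$$

This resembles the rational QNM filter of Ma *et al.* [20]. The present filter is causal, and it replaces one spectrum by another.

**Lemma 1.** *The operators $V_\pm$ are mutually inverse, $V_+E_p=\Pi_p$, and $\kappa_+\in\Pi_p$. For $z\notin\{\mu_0,\dots,\mu_{p-1}\}$,*

$$
V_+e^{-zt}-\rho(z)e^{-zt}\in\Pi_p. \tag{6}
$$

*On any bounded set of complex times,*

$$
|\kappa_\pm(t)|\le K_p\max\big(1,e^{-\gamma p\,\mathrm{Re}\,t}\big). \tag{7}
$$

*In particular, $\|V_\pm\|\le K_p$ on $L^2(0,T)$.*

*Proof.* The Laplace transform of $\kappa_\pm$ is $\rho(-s)^{\pm1}-1$, so $V_\pm$ multiplies transforms by $\rho(-s)^{\pm1}$. The transforms of elements of $E_p$ are $Q(s)/\prod_{j<p}(s+\lambda_j)$ with $\deg Q<p$, and similarly for $\Pi_p$. The algebraic claims follow by partial fractions.

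On $\Gamma$, each factor of $\rho$ differs from 1 by at most $d/|z-\mu_j|\le1/2$. Hence

$$
\big|\ln|\rho(z)|\big|\le\sum_{j<p}\frac{2d}{|z-\mu_j|}\le C(1+\ln p),
$$

so $|\rho^{\pm1}|\le K_p$ there. The curve has length $O(p)$, and on it $|e^{-zt}|\le e^{2d|t|}\max(1,e^{-\gamma p\,\mathrm{Re}\,t})$. This proves (7). ∎

The space $\Pi_p$ is invariant under time translations and contains $\kappa_+$. Therefore *moving the lower limit of the integral in $V_+X$ changes the result only by an element of $\Pi_p$*. We use this freedom in Lemma 3.

### D. Growth and approximation estimates

**Lemma 2.** *Let $h=\sum_{j<p}A_je^{-\lambda_jt}$. For $t$ in a bounded part of the strip, and for each fixed real $\tau$,*

$$
|h(t)|\le K_pe^{pG(t)}\|h\|,\qquad |A_je^{-\lambda_j\tau}|\le K_pe^{pH(\tau)}\|h\|. \tag{8}
$$

*Proof.* Write $u=V_+h=y^{1/2}Q(y)$. Expanding in the $\varphi_k$ and using $|P_k|\le1$ gives

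$$
\max_{[q,1]}|Q|\le Cp\|u\|\le K_p\|h\|.
$$

Bernstein's inequality $|Q(y)|\le e^{pg(y)}\max_{[q,1]}|Q|$ [16] then gives the first bound with $u$ in place of $h$.

Now compute $h=V_-u$ along the path $0\to\mathrm{Re}\,t\to t$. On the vertical leg, $|\kappa_-(t-t')|\le K_p$ and $G(t')\le G(t)$. The same holds on the horizontal leg if $\mathrm{Re}\,t\ge0$. If $\mathrm{Re}\,t<0$, then (G3) gives, on the horizontal leg,

$$
\gamma(t'-\mathrm{Re}\,t)+G(t')\le G(\mathrm{Re}\,t)\le G(t).
$$

This absorbs the growth allowed by (7), and the first bound follows.

For the second bound, apply $V_+$ to the translate $h(\tau+\cdot)$, obtaining $\sum_{k<p}u_ke^{-\mu_kt}$. On the segment $t=i\theta$, $|\theta|\le\pi/\gamma$, this function is at most $K_pe^{pH(\tau)}\|h\|$. The exponentials are orthogonal on that segment, so each $u_k$ obeys the same bound. Inverting $V_+$ by partial fractions gives

$$
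A_je^{-\lambda_j\tau}=\sum_{k<p}u_k\,\frac{\prod_{n<p,\,n\ne k}(\mu_n-\lambda_j)}{\prod_{n<p,\,n\ne j}(\lambda_n-\lambda_j)}.
$$

Only boundedly many $n$ have $\gamma|n-j|\le4d$. By the separation in (1), these indices and the index $n=k$ contribute a bounded factor. Every other index contributes at most $1+2d/(\gamma|n-j|)$. Each quotient is thus at most $K_p$. ∎

We say that $X$ is *of class $a$* if both of the following hold:

- $X$ extends holomorphically to $D_a$;
- when $a>\alpha_c$, the extension equals a convergent overtone series $\sum_jA_je^{-\lambda_j\tau}$ at all real $\tau$ with $H(\tau)<a$.

By (1), a series converging at a real time $\tau$ converges absolutely and locally uniformly for $\mathrm{Re}\,t>\tau$.

**Lemma 3.** *Let $X$ be of class $a'$, and let $0<a<a'$ with $a\neq\alpha_c$. Then $\mathcal E_p(X)\le C_XK_pe^{-pa}$. If $a<\alpha_c$, one may take $C_X=\sup_{D_a}|X|$.*

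*Proof.* Let $t_a<0$ solve $G(t_a)=a$. This is the leftmost point of $\overline{D_a}$. Define $\widetilde X$ by the formula for $V_+X$ with lower limit $t_a$. Lemma 1 gives

$$
\mathcal E_p(X)\le K_p\,\mathcal L_p(\widetilde X).
$$

It therefore suffices to approximate $F(y)=y^{-1/2}\widetilde X$ by polynomials on $[q,1]$.

For $t\in\overline{D_a}$, the path $t_a\to\mathrm{Re}\,t\to t$ stays in $\overline{D_a}$ and has $\mathrm{Re}(t-t')\ge0$. By (7), $|F|\le C_XK_p$ on the ellipse $g=a$.

Let $\mathsf T_p$ be the Chebyshev polynomial of $[q,1]$. The Cauchy kernel $1/(w-y)$ differs from a polynomial in $y$ of degree $p-1$ by

$$
\frac{\mathsf T_p(y)}{\mathsf T_p(w)(w-y)}=O\big(e^{-pg(w)}\big). \tag{9}
$$

This is uniform for $y\in[q,1]$ and $w$ away from that interval, because $|\mathsf T_p(w)|\ge\sinh(pg(w))$. If $a<\alpha_c$, Cauchy's formula on the ellipse completes the proof.

Suppose now that $a>\alpha_c$. Define $\tau_a$ by $H(\tau_a)=a$, and put $r_a=e^{-\gamma\tau_a}$. Cauchy's formula acquires an integral along the slit $[-r_a,0]$.

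The endpoint $y=0$ contributes nothing for large $p$. Indeed, the first $p$ terms of the series are mapped into $\Pi_p$, and the rest is $O(e^{-\gamma\,\mathrm{Re}\,t})$ in the strip. Since $\kappa_+=O(e^{-\gamma\,\mathrm{Re}\,t/2})$, the function $F$ is bounded near $0$.

The jump of $F$ at $y=-r=-e^{-\gamma\tau}$ has modulus $r^{-1/2}|J(\tau)|$, where

$$
J(\tau)=\widetilde X(\tau+i\pi/\gamma)+\widetilde X(\tau-i\pi/\gamma).
$$

Elements of $\Pi_p$ do not contribute to $J$. We may thus move the lower limit to $\tau_a$ and use (6) term by term:

$$
J(\tau)=2\sum_jA_j\,\chi(\lambda_j)\,e^{-\lambda_j\tau},\qquad \chi(z)=\rho(z)\cos(\pi z/\gamma).
$$

The cosine cancels the poles of $\rho$, so $\chi$ is entire. The formula therefore holds by continuity even if some $\lambda_j$ equals some $\mu_k$. Moreover, $\chi(\lambda_j)=0$ for $j<p$.

Apply the maximum principle to $\chi$ inside $\Gamma$ and to $\rho$ outside $\Gamma$. This gives $|\chi|\le K_p$ for $|\mathrm{Im}\,z|\le d$. The jump is then at most $C_XK_p(r/r_a)^{p'}$, with $p'=p-d/\gamma$. By (G3),

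$$
(r/r_a)^{p'}e^{-pg(-r)}\le\big[(r/r_a)e^{-g(-r)}\big]^{p'}\le e^{-p'a}\qquad(0<r\le r_a).
$$

With (9), the slit contributes at most $C_XK_pe^{-pa}$ to the approximation error. ∎

## IV. CONVERGENCE OF THE FITS

### A. Equivalence with a Legendre fit

**Theorem 1.** *For every $s>0$ there are constants $c$ and $p_0$ with the following property. For all $X\in L^2(0,T)$, all $p\ge p_0$ and $k=\lceil c\ln p\rceil$,*

$$
\mathcal L_{p+k}(X)-p^{-s}\|X\|\;\le\;\mathcal E_p(X)\;\le\;\mathcal L_{p-k}(X)+p^{-s}\|X\|. \tag{10}
$$

*Proof.* The sequence $\mu_j$ itself satisfies (1), so Lemmas 2 and 3 hold for both models. Fix $0<a<\alpha_c$, and let $u$ be the projection of $X$ on $\Pi_{p-k}$. Lemma 2 gives $\sup_{D_a}|u|\le K_pe^{(p-k)a}\|X\|$. Lemma 3 then gives $\mathcal E_p(u)\le K_pe^{-ka}\|X\|$. Hence

$$
\mathcal E_p(X)\le\mathcal L_{p-k}(X)+K_pe^{-ka}\|X\|.
$$

Exchanging the two models gives

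$$
\mathcal L_{p+k}(X)\le\mathcal E_p(X)+K_{p+k}e^{-ka}\|X\|.
$$

For large enough $c$, both error terms are below $p^{-s}\|X\|$. ∎

In particular, $\mathcal E_p(X)\to0$ for every signal. Any power law for the Legendre residual carries over to the overtone residual with the same constant.

### B. Fits starting at or near formation

Put $g_b=G(-\delta)$. By (4),

$$
\sinh^2\frac{g_b}{2}=\frac{e^{\gamma\delta}-1}{1-q}. \tag{11}
$$

**Theorem 2.** *Let $X$ have the form (2). At fixed $T$, and uniformly for $\delta$ in a bounded interval $[0,\delta_0]$,*

$$
\mathcal E_p(X)^2=\frac{|b|^2(1-q)^2}{32\gamma^2p^4}\,(1+2pg_b)\,e^{-2pg_b}+O(p^{-5}\ln p). \tag{12}
$$

*For a Schwarzschild remnant, the mismatch with $N$ overtones is*

$$
\mathcal M_N=\frac{|b|^2M^2(1-e^{-T/8M})^2}{16\|X\|^2N^4}\,(1+4Ng_b)\,e^{-4Ng_b}+O(N^{-5}\ln N). \tag{13}
$$

*Proof.* Formation occurs at $x_b=\cosh g_b$. With $v=\sqrt{x_b-x}$,

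$$
t+\delta=-\gamma^{-1}\ln\big(1-\gamma\beta e^{-\gamma\delta}v^2\big).
$$

Thus $y^{-1/2}X$ is a smooth function of $v$, uniformly in $\delta$. Separating its linear term gives

$$
y^{-1/2}X=b\sqrt\beta\,e^{-\gamma\delta}\,v+W(x),
$$

with $W'=O(1)$, $W''=O(v^{-1})$ and $W'''=O(v^{-3})$.

We first show that $W$ is negligible. Let $Z=-((1-x^2)W')'$. Since $1-x\le v^2$, both $Z$ and $(1-x^2)|Z'|^2$ are bounded. Let $W_k$ be the orthonormal Legendre coefficients of $W$. Integration by parts and Bessel's inequality give

$$
\sum_k[k(k+1)]^3|W_k|^2\le\int_{-1}^1(1-x^2)|Z'|^2dx\le C.
$$

Hence $W$ changes $\mathcal L_p$ by $O(p^{-3})$.

Next, multiply the Legendre generating function $(1-2rx+r^2)^{-1/2}$ by $1-2rx+r^2$, with $r=e^{-g_b}$. The three-term recurrence yields

$$
v=-\frac1{\sqrt2}\sum_{k\ge0}e^{-(k-1/2)g_b}\,\frac{4+(2k-1)(1-e^{-2g_b})}{(2k-1)(2k+3)}\,P_k(x).
$$

The case $g_b=0$ follows by continuity in $L^2$. The contribution of this term to $\langle\varphi_k,X\rangle$ is therefore

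$$
-\frac{b\beta}{\sqrt2}\,\frac{(1+kg_b)e^{-kg_b}}{k^{5/2}}\,\big[1+O(g_b+k^{-1})\big].
$$

Since $g_b(1+kg_b)e^{-kg_b}\le C/k$, the error is $O(k^{-7/2})$ uniformly. It too changes $\mathcal L_p$ by $O(p^{-3})$.

The function $S(k)=k^{-4}(1+2kg_b)e^{-2kg_b}$ satisfies

$$
-S'(k)=4k^{-5}(1+kg_b)^2e^{-2kg_b},
$$

and this expression is decreasing and at most $4k^{-5}$. Replacing the sum of squared coefficients by an integral gives

$$
\mathcal L_p^2=\tfrac18|b|^2\beta^2S(p)+O(p^{-5}).
$$

A shift of $p$ by $O(\ln p)$ changes $S$ by $O(p^{-5}\ln p)$. Theorem 1 with $s=3$ now gives (12). Equation (13) follows from (3), with $\gamma=1/8M$ and $p=2N+O(1)$. ∎

The infinite slope therefore does not prevent convergence. For small $\delta$ the leading term of $N^4\mathcal M_N$ depends on the start time only through $N^2\delta$. Delaying the start begins to help once $\delta$ is of order $M/N^2$.

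### C. Exponential convergence and the threshold

At fixed $\delta>0$, Eq. (13) is only an upper bound for large $N$. To go further, define the convergence rate

$$
\alpha(X)=\liminf_{p\to\infty}\frac{-\ln\mathcal E_p(X)}{p}.
$$

Since $\mathcal E_p$ is monotone, restricting $p$ to one parity does not change $\alpha$. For Schwarzschild, $\limsup_N\mathcal M_N^{1/N}=e^{-4\alpha}$.

**Theorem 3.** *Let $X\in L^2(0,T)$ and $a>0$. Then $\alpha(X)\ge a$ if and only if $X$ is of class $a$. In that case the fits converge locally uniformly in $D_a$. If also $a>\alpha_c$, every fitted amplitude converges to the corresponding coefficient of the overtone series.*

*Proof.* If $X$ is of class $a$, Lemma 3 gives $\alpha\ge a$.

Conversely, let $\alpha\ge a$. For every $a''<a$,

$$
\|h_{p+1}-h_p\|\le\mathcal E_p\le Ce^{-pa''}.
$$

By the first bound in (8), the increments $h_{p+1}-h_p$ are summable locally uniformly in $D_a$. The limit of the fits is then a holomorphic extension of $X$.

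If $H(\tau)<a$, the second bound in (8) shows that the vectors $(A_j^{(p)}e^{-\lambda_j\tau})_j$, padded with zeros, converge in $\ell^1$. Thus $A_j^{(p)}\to A_j$ for each $j$, and

$$
X(\tau)=\lim_ph_p(\tau)=\sum_jA_je^{-\lambda_j\tau}.
$$

So $X$ is of class $a$. The coefficients are unique, because the Laplace transform of the series, taken from a late time, is meromorphic with poles only at the points $-\lambda_j$, and its residues determine the $A_j$. ∎

**Corollary.** *Consider fits with the Schwarzschild spectrum.*

*(i) Unless $X$ continues analytically to an overtone series that converges at late times,*

$$
\limsup_{N\to\infty}\mathcal M_N^{1/N}\ge\tanh^4\frac{T}{32M}. \tag{14}
$$

*(ii) Equality holds for every finite sum of damped sinusoids that contains a frequency outside the spectrum.*

*(iii) If $X$ has the form (2) with $b\ne0$ and is an overtone series for all $t>-\delta$, then $\limsup_N\mathcal M_N^{1/N}=e^{-4g_b}$.*

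*Proof.* Part (i) follows from Theorem 3 and $e^{-\alpha_c}=\tanh(T/32M)$.

In (ii) the signal is entire, so $\alpha\ge\alpha_c$. Its Laplace transform has a pole that no overtone series has, so $\alpha\le\alpha_c$.

In (iii) the series converges for $\mathrm{Re}\,t>-\delta$, and this half-plane contains $D_{g_b}$. Hence $\alpha\ge g_b$. Any larger $D_a$ contains the branch point $t=-\delta$, so $\alpha=g_b$. ∎

The fits displayed in Ref. [2] have $T\simeq36.2M$ and $\delta\simeq1.25M$. On that window, an overtone series valid from formation gives an asymptotic mismatch factor of $e^{-4g_b}\simeq0.04$ per overtone. A signal that is not an overtone series cannot do better than $\tanh^4(T/32M)\simeq0.43$. By (ii), adding one quadratic mode off the linear spectrum to a finite QNM sum produces exactly the slower rate.

## V. WHAT DO THE FITS SAY ABOUT THE EARLY HORIZON?

### A. Models with the wrong frequencies

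Reference [2] tried a toy model in which every overtone has the real frequency of the fundamental mode, and it performed about as well as the true model. This toy spectrum satisfies (1) with the same $\gamma$. It therefore obeys the same law (13), including the constant. By Theorem 3 it also has the same value of $\min(\alpha,\alpha_c)$ for every signal. The real frequencies affect the exponential rate only beyond the threshold.

A wrong mass can even improve the fit. Take $\delta=0$ and $b\ne0$, and use the spectrum of a black hole of mass $M'$. Equation (13) gives

$$
\lim_{N\to\infty}\frac{\mathcal M_N(M')}{\mathcal M_N(M)}=\left[\frac{M'(1-e^{-T/8M'})}{M(1-e^{-T/8M})}\right]^2.
$$

This is less than 1 whenever $M'<M$. With enough overtones, the spectrum of any lighter black hole fits the newly formed horizon better than the true spectrum does.

### B. Extrapolation and fitted amplitudes

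Two observations in Ref. [2] favored alternative (a): agreement with the data before the start of the fit, and partly stable amplitudes. Theorem 3 says when these features persist as $N$ grows. The next result says when they fail.

**Theorem 4.** *Let $\alpha=\alpha(X)$ be finite, and let $p\to\infty$ through either parity.*

*(i) The fits $h_p$ are unbounded on every real interval of positive length on which $G>\alpha$.*

*(ii) If $\alpha<\alpha_c$, then $\sup_{j,p}|A_j^{(p)}e^{-\lambda_j\tau}|=\infty$ for every reference time $\tau$.*

*(iii) The last two amplitudes, $B_p=\max(|A^{(p)}_{p-2}|,|A^{(p)}_{p-1}|)$, satisfy*

$$
\limsup_{p\to\infty}B_p^{1/p}=\frac{4e^{-\alpha}}{1-q}. \tag{15}
$$

*Proof.* The increment $\Delta_p=h_{p+2}-h_p$ is orthogonal to $E_p$, and $\mathcal E_p^2=\sum_{k\ge0}\|\Delta_{p+2k}\|^2$. Hence

$$
\limsup_p\|\Delta_p\|^{1/p}=e^{-\alpha}. \tag{16}
$$

(i) Suppose the fits are bounded on a compact interval $\mathcal J$ with $\min_{\mathcal J}G>\alpha$. Put

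$$
\psi_p=\frac{\Delta_p}{\|\Delta_p\|},\qquad w_p=\frac1p\ln|\psi_p|-G.
$$

By (16), there is an $\epsilon>0$ such that $w_p\le-\epsilon$ on $\mathcal J$ along a subsequence.

Choose $0<a<\min(\alpha_c,\min_{\mathcal J}G)$, and an open rectangle $\Omega$ in the strip containing $\mathcal J$ and $\overline{D_a}$. The function $w_p$ is subharmonic on the connected set $\Omega\setminus([0,T]\cup\mathcal J)$. By Lemma 2 it is at most $o(1)$ on the closure of that set. The two-constants theorem [21] gives $w_p\le-\epsilon'$ on $\partial D_a$, for some fixed $\epsilon'>0$ and all large $p$ in the subsequence. Lemma 3 then yields

$$
1=\mathcal E_p(\psi_p)\le K_pe^{-p\epsilon'}\to0,
$$

a contradiction.

(ii) Amplitudes bounded at time $\tau$ would make the fits bounded for $t\ge\tau+1$. Since $G\to\alpha_c>\alpha$ at late times, this contradicts (i).

(iii) The last two amplitudes of $h_{p+2}$ are those of $\Delta_p$. Lemma 2 gives

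$$
B_{p+2}\le K_pe^{p(H(\tau)+\gamma\tau)}\|\Delta_p\|.
$$

Take the upper limit of the $p$th root, then let $\tau\to-\infty$. By (G3), this is the upper bound in (15).

For the lower bound, write $y^{-1/2}e^{-zt}=y^{z/\gamma-1/2}$. Its $p$th derivative in $y$ is

$$
\gamma^{-p}\,y^{z/\gamma-1/2-p}\prod_{n<p}(z-\mu_n).
$$

Interpolation at $p$ Chebyshev nodes has error at most $2[(1-q)/4]^p/p!$ times the maximum modulus of this derivative. For $z-\gamma p$ bounded, (6) and continuity in $z$ therefore give

$$
\mathcal E_p(e^{-zt})\le K_p\Big(\frac{1-q}{4}\Big)^p\,\frac{\prod_{n<p}|z-\lambda_n|}{\gamma^p\,p!}.
$$

At $z=\lambda_p$ or $\lambda_{p+1}$ we have $|z-\lambda_n|\le\gamma(p-n)+\gamma+2d$, so the last quotient is at most $K_p$. Consequently

$$
\|\Delta_p\|=\mathcal E_p(h_{p+2})\le K_p\Big(\frac{1-q}{4}\Big)^pB_{p+2},
$$

and (16) completes the proof. ∎

Since $g(1+q)=g(0)$, a signal that does not continue to an overtone series cannot be extrapolated backward, as $N\to\infty$, further than

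$$
\delta_c=8M\ln\big(1+e^{-T/8M}\big).
$$

For the window of Ref. [2], $\delta_c\simeq0.09M$. That work noticed spurious oscillations before the start time in two of its largest fits. We cannot identify the cause in those particular fits, but such a breakdown must eventually occur for every signal of this kind.

For a fit started at formation with $b\neq0$, we have $\alpha=0$. By (15), the last amplitude then grows along a subsequence by a factor $16/(1-q)^2$ per overtone.

Unstable high amplitudes are not evidence against (a), however. Suppose that $X$ is an overtone series from formation onward. Its true coefficients obey $\limsup_j|A_j|^{1/j}\le e^{-\gamma\delta}$, whereas (G3) gives $4e^{-g_b}/(1-q)>e^{-\gamma\delta}$. Even then, the last fitted amplitude is exponentially too large along a subsequence.

### C. Fitting the shear and the multipoles together

Alternative (a) also predicts a relation between the two observables, which separate fits do not test. It is the axisymmetric form of the linearized horizon equations (see Ref. [5]), and we rederive it to fix conventions.

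For a nonspinning axisymmetric horizon, the metric and scalar curvature of the MOTS are [22]

$$
R^2\big(f^{-1}d\zeta^2+f\,d\phi^2\big),\qquad \mathcal R=-f''/R^2,
$$

with $f(\pm1)=0$ and $f'(\pm1)=\mp2$. The multipoles are

$$
I_l=\frac14\oint\mathcal R\,Y_{l0}\,dA=-\frac\pi2\int_{-1}^1f''\,Y_{l0}\,d\zeta .
$$

Normalize the null normals by $\ell^a\nabla_at=1$ and $\ell\cdot n=-1$. The horizon evolves along $\ell-\mathcal Cn$, where $\mathcal C$ solves an elliptic equation with a source quadratic in the shear [23]. On Schwarzschild the operator is $-\Delta+R^{-2}$, which is invertible. Hence $\mathcal C$ vanishes at first order.

To that order the horizon is generated by $\ell$, the area element is preserved, and $\dot f=-2\sigma f$. Integrate by parts twice and use

$$
{}_2Y_{l0}=\sqrt{\frac{(l-2)!}{(l+2)!}}\,(1-\zeta^2)Y_{l0}''.
$$

The result is

$$
\dot I_l=c_l\,\sigma_l,\qquad c_l=\frac12\sqrt{\frac{(l+2)!}{(l-2)!}}. \tag{17}
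$$

A linear model must thus describe $(I_l,c_l\sigma_l)$ by a pair $(h,\dot h)$.

**Proposition.** *Let $I_l$ and $\sigma_l$ have the form (2), with $b\ne0$ for $I_l$. Then $c_l\sigma_l/\dot I_l\to0$ at formation. Moreover, every $h\in C^1[0,T]$ satisfies*

$$
\|I_l-h\|+\frac T\pi\,\|c_l\sigma_l-\dot h\|\ge\|U-\bar U\|,\qquad U=I_l-c_l\int_0^t\sigma_l\,dt', \tag{18}
$$

*where a bar denotes the mean over the window. The right side is positive for all sufficiently small $\delta\ge0$.*

*Proof.* The shear is bounded, while $\dot I_l=b/(2\sqrt{t+\delta})+O(1)$. This proves the first claim and shows that $U$ is not constant near formation.

Put $u=h-c_l\int_0^t\sigma_l\,dt'$. Poincaré's inequality gives

$$
\|U-\bar U\|\le\|U-u\|+\|u-\bar u\|\le\|U-u\|+\frac T\pi\|\dot u\|,
$$

which is (18). ∎

The separate residuals tend to zero, while the joint residual has a floor independent of $N$. Relabeling the time slices does not restore (17), since $\sigma_l$ and $\dot I_l$ rescale by the same factor. Their ratio is wrong by order one near formation, however small the distortion is. At formation, therefore, (b) holds and (a) does not.

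## VI. CONCLUSION AND DISCUSSION

Given the spectral property (1), the numerical finding of Ref. [2] becomes a theorem in a stronger form. Overtone fits converge for every square-integrable horizon observable, in any slicing, from the moment of formation. At a generic formation their mismatch follows the explicit law (13). This success is not evidence of linear dynamics: incorrect spectra do as well or better, and the linear relation (17) fails where the separate fits still converge.

The fits nevertheless contain a criterion that separates a basis from a physical expansion. Convergence beyond the threshold (14) implies a true overtone series with convergent amplitudes, and a single foreign mode shows that the threshold cannot be relaxed. Theorems 1, 3 and 4 do not refer to the horizon, so they apply to waveforms at infinity as well.

The theorems are asymptotic in $N$, at fixed $l$ and $T$, and they concern exact continuous data. We have not estimated how large $N$ must be for the asymptotic laws to be accurate. They do not explain the empirical rule $N\approx l$ of Ref. [2], nor the amplitude plateau found there with three overtones. They also leave room for low overtones to be physically present once the horizon is near equilibrium. Inequality (18) holds for every $N$ and needs no fit. Evaluating it on existing simulations would give a lower bound, for each start time, on the error of any linear description.
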